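\documentclass[a4paper,11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[pdfborder={0 0 0}]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathtt{opt}}
\newcommand{\wdep}{\mathtt{wd}}
\newcommand{\sep}{\mathtt{sep}}
\newcommand{\dist}{\mathtt{dist}}
\newcommand{\tail}{\mathtt{tail}}
\newcommand{\est}{\mathtt{est}}
\newcommand{\Add}{\textsc{Add}}
\newcommand{\Ot}{\widetilde{O}}

\title{Dynamic Maximum Range Sum:\\ A Deterministic Approximation Scheme and Lower Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{maximum range sum} (MaxRS) problem asks for the translate of a range $Q$ that covers the largest total weight of $n$ weighted points in $\IR^d$. When $Q$ is a $d$-ball and points are inserted and deleted, Gusain, Rahul and Subramanian maintain a randomized $(\frac12-\eps)$-approximation in $O(\eps^{-2d-2}\log n)$ amortized time per update. We prove the following for every fixed $d\ge2$ and $\delta>0$.
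\begin{enumerate}
\item A $(1-\eps)$-approximation can be maintained \emph{deterministically} with \emph{worst-case} update time $O(\log n+\eps^{-(d-1)-\delta})$. The weights are arbitrary positive reals, and $Q$ can be any fixed compact semi-algebraic set with non-empty interior.
\item For $d$-balls, the term $\log n$ is necessary in the algebraic model in which the algorithm runs. An exponent of $1/\eps$ below $d-1$ would improve the best known exponent, $d$, of exact static MaxRS.
\end{enumerate}
The algorithm combines two techniques. The first builds an approximate map of the depth function by compressing the input at every node of a polynomial partition tree. The second applies about $1/\eps$ updates exactly on top of this map without refining it.
\end{abstract}

\section{Introduction}

In the \emph{maximum range sum} (MaxRS) problem we are given a set $P$ of $n$ points in $\IR^d$, with a weight $w_p>0$ for each $p\in P$, and a range $Q$. A \emph{placement} is a translate $x+Q$. Let $\OPT$ be the largest weight that a placement covers. An $\alpha$-approximation is a placement that covers weight at least $\alpha\cdot\OPT$. Throughout, $d$ and $Q$ are fixed. The case of main interest is the closed unit Euclidean ball ($d$-ball), which models the search for a hotspot of given radius.

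The exact problem takes $O(n\log n)$ time for a rectangle in the plane~\cite{IA83} and $O(n^2)$ time for a disk~\cite{CL86}. For a $d$-ball the best bound we know is $O(n^d)$, achieved in linear space by Petru\v{c}e\c{n}a~\cite{Pet26}. Approximation is much cheaper. For a disk and fixed $\eps$, a $(1-\eps)$-approximation can be found in near-linear time, by random sampling~\cite{AH08} or deterministically~\cite{dBCH09,JLWZZ18}.

\subsection{Dynamic MaxRS}

In \emph{dynamic} MaxRS, the set $P$ is initially empty and each update inserts or deletes one point. A placement must be reported after every update. Gusain, Rahul and Subramanian~\cite[Theorem~1.1]{GRS25} gave a $(\frac12-\eps)$-approximation for $d$-balls that is correct with high probability and has amortized update time $O(\eps^{-2d-2}\log n)$. They also noted that solving a random sample exactly gives the factor $1-\eps$, but with update time $\log^{O(d)}n$ for fixed $\eps$. We are not aware of a later improvement of either bound. Our main result shows that the factor $1-\eps$ is compatible with logarithmic update time.

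\begin{theorem}\label{thm:main}
Fix $d\ge2$ and $\delta>0$. Let $Q$ be a $d$-ball or, more generally, a fixed compact semi-algebraic subset of $\IR^d$ with non-empty interior. For every $0<\eps<1$ there is a deterministic $(1-\eps)$-approximation algorithm for dynamic MaxRS with worst-case update time
\[
O\big(\log n+\eps^{-(d-1)-\delta}\big)
\]
and $O_\eps(n)$ space, where $n$ is the current number of points.
\end{theorem}

The two terms are added rather than multiplied, and the bound does not depend on the spread of the weights or of the coordinates. Since the algorithm is deterministic, the updates may depend on its earlier answers. For disks, the update time drops from $O(\eps^{-6}\log n)$ to $O(\log n+\eps^{-1-\delta})$. For unit weights, the term $\log n$ disappears altogether if the floor function and hashing are allowed (Section~\ref{sec:final}).

Inserting the points one at a time gives a static algorithm, which improves~\cite[Theorem~1.2]{GRS25}.

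\begin{theorem}\label{thm:static}
For $d$, $\delta$ and $Q$ as in Theorem~\ref{thm:main}, a $(1-\eps)$-approximation for static MaxRS can be computed deterministically in $O(n\log n+n\eps^{-(d-1)-\delta})$ time.
\end{theorem}

\subsection{Lower bounds}

Both terms of the update time have a counterpart in the next theorem.

\begin{theorem}\label{thm:lower}
Let $Q$ be a $d$-ball, let all weights be $1$, and allow only insertions.
\begin{enumerate}[label=(\alph*)]
\item In the model of Section~\ref{sec:prelim}, every deterministic algorithm with approximation factor greater than $\frac12$ needs $\Omega(n\log n)$ time for $n$ insertions.
\item Suppose that for some $0<\gamma\le d-1$ there is a deterministic algorithm that, given any $\eps$, maintains a $(1-\eps)$-approximation with amortized update time $n^{o(1)}\eps^{-(d-1)+\gamma}$. Then exact static MaxRS can be solved in $n^{d-\gamma+o(1)}$ time. So can the problem of finding the largest number of points on one hyperplane among $n$ distinct integer points in $\IR^d$.
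\end{enumerate}
\end{theorem}

Part (b) is a reduction and not an unconditional bound. Its last sentence comes from~\cite{Pet26}. We do not appeal to the 3SUM hypothesis, which was the traditional evidence of hardness for disks~\cite{AH08} and has been refuted~\cite{AV26}.

\subsection{The dual setting: depth and separation}

Scale so that $Q\subseteq[-1,1]^d$. The \emph{body} of a point $p$ is the closed set $B(p)=p-Q$, so $x+Q$ covers $p$ exactly when $x\in B(p)$. For a weighted set $A$ with total weight $w(A)$, define
\[
\wdep_A(x)=w(\{p\in A: x\in B(p)\}),\qquad
\sep_A(x,y)=w(\{p\in A: x\in B(p),\ y\notin B(p)\}).
\]
MaxRS asks for a point of maximum \emph{weighted depth}. We write $\OPT(A)=\max_x\wdep_A(x)$. The \emph{separation} $\sep_A(x,y)$ is the weight lost in moving from $x$ to $y$. It equals the weight of $A$ inside $Q_{x,y}=(x+Q)\setminus(y+Q)$.

\subsection{An overview of our techniques}

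Points that lie in a cube of constant size have total weight $O(\OPT)$. It therefore suffices to maintain a deepest point up to a small fraction of the total weight. The static algorithm of~\cite{dBCH09} uses the same localization. Let $r$ be roughly $1/\eps$, and group the updates into epochs of length $r$.

In each epoch we set aside $O(r)$ of the heaviest points. We make sure that the weight of the remaining \emph{light} points is at most a constant times the total weight throughout the next $2r$ updates. Our first technique spends about $r^d$ time, or $r^{d-1}$ per update, to cut $\IR^d$ into regions on which the light depth is nearly constant. The regions come from multi-level polynomial partitioning~\cite{Gut15,MP15,AAEZ21}. To reach this running time we compress the input again at every node of the partition tree. Matheny and Phillips~\cite{MPh21} did this with random samples and cuttings for halfspaces. We do it deterministically, using the approximations that Matou\v{s}ek~\cite{Mat92} derived from partitions with low crossing number.

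Our second technique handles the heavy points and the updates exactly. The boundaries of $O(r)$ bodies form $O(r^{d-j})$ intersections of dimension $j$. We restrict the tree to each of them and keep the restrictions separate. A new body crosses about $r^{j-1}$ nodes in each restriction, so every dimension $j$ costs about $r^{d-1}$ per update. Searching intersections of boundaries is familiar from exact algorithms~\cite{CL86,Pet26}. What makes it usable here is that the light points never generate intersections.

It remains to supply a small summary of the light points at the start of each epoch. We do this with weight classes and background rebuilding in the manner of Overmars and van Leeuwen~\cite{OvL81}. The lowest classes are merged on a second, slower schedule, which is why $\log n$ enters only additively.

\subsection{Other related work}

Danilchenko and Segal~\cite{DS19} maintain, in $O(\log n)$ time per update, disks or squares that cover the heaviest cells of a planar grid. De Berg and Sadhukhan~\cite{dBS24} study how many disks of a maximum-coverage solution must change after an update. We refer to~\cite{GRS25} for the batched and colored variants of MaxRS and for the database literature.

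\section{Preliminaries}\label{sec:prelim}

We use the real RAM in which arithmetic operations, comparisons and real roots of polynomials of bounded degree cost one step. There is no floor function on reals. Points may coincide, and a deletion names its point by a pointer returned at insertion. We read $\log n$ as $\log(n+2)$ and assume $\delta<1$. Constants may depend on $d$, $Q$ and $\delta$, and $\Ot(\cdot)$ hides powers of $\log r$.

A semi-algebraic set has \emph{complexity} at most $b$ if it is given by a Boolean formula with at most $b$ polynomial sign conditions of degree at most $b$. A set $B$ \emph{crosses} $S$ if both $S\cap B$ and $S\setminus B$ are non-empty. The \emph{relative boundary} $\partial_SB$ consists of the points of $S$ that lie in the closures of both $S\cap B$ and $S\setminus B$. A \emph{patch} of dimension $k$ is a $k$-dimensional semi-algebraic set $V\subseteq\IR^d$ together with a coordinate projection $\pi:\IR^d\to\IR^k$ that is injective on $V$. A patch of dimension $0$ is a single point.

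\begin{fact}[\cite{BCR98,BPR06}]\label{fact:basic}
\begin{enumerate}[label=(\roman*)]
\item A first-order formula of bounded size with real parameters defines a set of bounded complexity. A description of this set, and a point in it if there is one, can be found in $O(1)$ time.
\item A set of bounded complexity can be partitioned in $O(1)$ time into $O(1)$ patches of bounded complexity, by cylindrical decomposition.
\item A non-empty semi-algebraic set $S$ satisfies $\dim(\overline S\setminus S)<\dim S$. Consequently $\dim\partial_SB<\dim S$ for every semi-algebraic $B$.
\item Given a set in $\IR^d$ defined by $s$ sign conditions of bounded degree, in $s^{O(1)}$ time one can test it for emptiness, describe its connected components by sign conditions of bounded degree, and find a point in each component.
\end{enumerate}
\end{fact}

Let $Z(f)$ denote the zero set of a polynomial $f$. The next fact is due to Guth~\cite[Theorem~0.3]{Gut15} and to Barone and Basu~\cite{BB12}. See~\cite[Section~2.1]{AAEZ21} for the passage from varieties to multisets of semi-algebraic sets.

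\begin{fact}\label{fact:poly}
Let $D\ge1$ be an integer. The constants below depend only on $b$ and $k$.
\begin{enumerate}[label=(\roman*)]
\item Let $\Gamma$ be a finite multiset of subsets of $\IR^k$, each of complexity at most $b$ and dimension at most $j<k$. There is a polynomial $f\ne0$ of degree at most $D$ such that every component of $\IR^k\setminus Z(f)$ meets $O(|\Gamma|/D^{k-j})$ members of $\Gamma$.
\item For every $f\ne0$ of degree at most $D$, a set of complexity at most $b$ and dimension at most $j$ meets $O(D^j)$ components of $\IR^k\setminus Z(f)$.
\end{enumerate}
\end{fact}

\begin{fact}[\cite{Mat95,CM96}]\label{fact:approx}
Fix $\eta>0$ and a semi-algebraic family of ranges. Given a multiset of $m$ points, one can find deterministically in $O(m)$ time a sub-multiset of constant size such that the fractions of the two multisets inside any range differ by at most $\eta$.
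\end{fact}

We compare two weighted sets by
\[
\dist(A,A')=\sup_{x,y}\,|\sep_A(x,y)-\sep_{A'}(x,y)|.
\]
This quantity satisfies the triangle inequality and is subadditive over disjoint unions. Adding or removing a point changes it by at most the weight of that point. Taking $y$ far away shows that $|\wdep_A(x)-\wdep_{A'}(x)|\le\dist(A,A')$ for every $x$.

\section{Technique 1: Compressing along a partition tree}\label{sec:tree}

\subsection{One partition step}

The first lemma is a weighted and deterministic form of the constant-degree construction in~\cite{AAEZ21}.

\begin{lemma}\label{lem:step}
For every $b$ that is at least the complexity of $Q$, there is a constant $C\ge1$ such that for every fixed integer $D\ge1$ the following holds with some $b'=b'(b,D)$. Let $V$ be a patch of dimension $k\ge1$ and complexity at most $b$, and let $A$ be a weighted set of $m\ge1$ points. In $O(m)$ time we can partition $V$ into at most $b'$ non-empty \emph{main cells} and \emph{side cells}, all of complexity at most $b'$. The side cells are patches of dimension less than $k$, and:
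\begin{enumerate}[label=(\alph*)]
\item a set of complexity at most $b$ and dimension at most $j$ meets at most $CD^j$ main cells;
\item a set of complexity at most $b$ crosses at most $CD^{k-1}$ main cells.
\end{enumerate}
In addition we can guarantee one of the following, at our choice.
\begin{enumerate}[label=(\Roman*)]
\item The points of $A$ in any main cell weigh at most $Cw(A)/D^k$.
\item The points of $A$ whose bodies cross any given main cell weigh at most $Cw(A)/D$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\pi$ be the projection of $V$, and let $f\ne0$ be a polynomial on $\IR^k$ of degree at most $D$, chosen below. The main cells are the non-empty sets $V\cap\pi^{-1}(\omega)$, where $\omega$ is a component of $\IR^k\setminus Z(f)$. The side cells are the patches of a partition of $V\cap\pi^{-1}(Z(f))$. They have dimension less than $k$ because $\pi$ is injective on $V$.

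For (a), apply Fact~\ref{fact:poly}(ii) to $\pi(S\cap V)$, where $S$ is the given set. For (b), suppose that $S$ crosses $V\cap\pi^{-1}(\omega)$. By injectivity, $\pi(S\cap V)$ crosses $\omega$. As $\omega$ is connected, it meets the boundary of $\pi(S\cap V)$ in $\IR^k$. This boundary has dimension at most $k-1$, and Fact~\ref{fact:poly}(ii) applies again.

For (I), put $\gamma_p=\pi(\{p\}\cap V)$ and $j=0$. For (II), let $\gamma_p$ be the boundary of $\pi(B(p)\cap V)$ and put $j=k-1$. In both cases it suffices to find $f$ such that, for each $\omega$, the points $p$ with $\gamma_p\cap\omega\neq\emptyset$ carry an $O_b(D^{j-k})$ fraction of $w(A)$.

Replace each $p$ by $\lceil mw_p/w(A)\rceil$ copies, found by repeated subtraction. There are at most $2m$ copies in all, so the share of any subset in $w(A)$ is at most twice its share of the copies. Consider the ranges
\[
\{p:\ \gamma_p\text{ meets the component of }\IR^k\setminus Z(f)\text{ that contains }z\},
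\]
with parameters $f$, $z$ and the coefficients describing $V$. They form a semi-algebraic family, because lying in the same component of $\IR^k\setminus Z(f)$ is a semi-algebraic relation by Hardt's triviality theorem~\cite[Section~9.3]{BCR98}. Apply Fact~\ref{fact:approx} to the copies with $\eta=D^{-k}$ to get a multiset $N$ of constant size. By Fact~\ref{fact:poly}(i), there is an $f$ for which every component meets an $O_b(D^{j-k})$ fraction of the sets $\gamma_p$ with $p\in N$. This is a first-order condition of bounded size on $f$, so we find such an $f$ in $O(1)$ time. The corresponding fraction of $w(A)$ is at most $2(O_b(D^{j-k})+D^{-k})=O_b(D^{j-k})$.
\end{proof}

\subsection{The tree}

\paragraph{Constants.}
Let $b_d$ bound the complexity of $Q$, of the sets $Q_{x,y}$, and of every set obtained from $\IR^d$ by at most $d$ operations of the form $S\mapsto\partial_SB(p)$. For $k=d,d-1,\dots,1$ in turn, let $C_k$ be the constant of Lemma~\ref{lem:step} for $b=b_k$. Choose $D_k$ so large that $\rho_k=D_k/(2C_k^2)$ satisfies
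\begin{equation}\label{eq:rho}
\rho_k\ge2\qquad\text{and}\qquad C_kD_k^{\,j}\le\tfrac12\rho_k^{\,j+\delta}\quad\text{for }j=0,\dots,d.
\end{equation}
Then set $b_{k-1}=\max\{b_k,b'(b_k,D_k)\}$.

\paragraph{Construction.}
In a \emph{partition tree with parameter $t\ge2$}, each node $v$ has a cell $\sigma_v$, a patch $V_v\supseteq\sigma_v$, a scale $s_v$ and a weighted set $A_v$. The root has $\sigma_v=V_v=\IR^d$ and $s_v=1$. A node is a leaf if $s_v\ge t$, or $\dim V_v=0$, or $A_v=\emptyset$. Otherwise let $k=\dim V_v$, and apply Lemma~\ref{lem:step} to $V_v$ and $A_v$ with $b=b_k$ and $D=D_k$. Each resulting cell is the cell $\sigma_u$ of a child $u$.
\begin{itemize}
\item A main child has $V_u=V_v$ and $s_u=\rho_ks_v$.
\item A side child has $V_u=\sigma_u$ and $s_u=s_v$.
\end{itemize}
The sets $A_u$ and the choice between (I) and (II) depend on the application. A main child inherits the whole patch of its parent, so every patch of dimension $k$ in the tree has complexity at most $b_k$.

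The \emph{region} $\Delta_v$ is the intersection of the cells of $v$ and all its ancestors. The regions of the children of $v$ partition $\Delta_v$, and so the leaf regions partition $\IR^d$. Regions may be empty or disconnected. The tree has degree at most $b_0$ and height $O(\log t)$, and every scale is $O(t)$. In particular, each region is defined by $O(\log t)$ sign conditions of bounded degree.

\begin{lemma}\label{lem:sum}
Let $U$ be a set of nodes that is closed under taking parents, and let $\phi\ge0$ be a function on the nodes. Suppose that for every $v\in U$, the values of $\phi$ on the main children of $v$ in $U$ sum to at most $\phi(v)/2$, and its value on each side child is at most $\phi(v)$. Then $\sum_{v\in U}\phi(v)=O(\phi(\mathrm{root}))$.
\end{lemma}

\begin{proof}
Let $\mu_0=1$ and $\mu_k=2(1+b_0\mu_{k-1})$. By induction from the leaves, if $v\in U$ and $\dim V_v=k$, then the sum over the nodes of $U$ in the subtree of $v$ is at most $\mu_k\phi(v)$. Indeed, for an internal node it is at most $(1+\mu_k/2+b_0\mu_{k-1})\phi(v)=\mu_k\phi(v)$.
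\end{proof}

\begin{lemma}\label{lem:cross}
A set $S$ of complexity at most $b_d$ and dimension at most $j$ meets the regions of $O(t^{j+\delta})$ nodes. Moreover, $\sum_v(t/s_v)^{d+\delta}=O(t^{d+\delta})$, where the sum is over all nodes, and the tree has $O(t^{d+\delta})$ nodes.
\end{lemma}

\begin{proof}
Let $U$ consist of the nodes $v$ such that $S$ meets the cells of $v$ and of all its ancestors, and let $\phi(v)=(t/s_v)^{j+\delta}$. Lemma~\ref{lem:step}(a) and~\eqref{eq:rho} give the hypothesis of Lemma~\ref{lem:sum}. Since $\phi(v)=\Omega(1)$ for every $v$, we get $|U|=O(t^{j+\delta})$. For the last two claims take $S=\IR^d$.
\end{proof}

\subsection{Two applications of the tree}

\begin{lemma}[Compression]\label{lem:compress}
Given a weighted set $A$ of $m$ points and $t\ge2$, in $O(1+m\log t)$ time we can compute a weighted set $A'$ of $O(t^{d+\delta})$ points with $w(A')=w(A)$ and $\dist(A,A')=O(w(A)/t)$.
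\end{lemma}

\begin{proof}
Build the tree with parameter $t$, guarantee (I) and $A_v=A\cap\Delta_v$. Each level takes $O(m)$ time. From each leaf with $A_v\ne\emptyset$, put one point of $A_v$ into $A'$ with weight $w(A_v)$.

Fix $x$ and $y$, and let $U$ be the set of nodes whose regions are crossed by $Q_{x,y}$. Only the leaves in $U$ contribute to $\sep_A(x,y)-\sep_{A'}(x,y)$, each at most $w(A_v)$ in absolute value. Put $\phi(v)=s_vw(A_v)$. By (b) and (I), the values of $\phi$ on the main children of $v$ in $U$ sum to at most
\[
C_kD_k^{k-1}\cdot\rho_ks_v\cdot C_kw(A_v)/D_k^k=\phi(v)/2 .
\]
Hence $\sum_{v\in U}s_vw(A_v)=O(w(A))$ by Lemma~\ref{lem:sum}. A single point cannot be crossed, so every leaf in $U$ has $s_v\ge t$ or $A_v=\emptyset$. These leaves therefore weigh $O(w(A)/t)$ in total.
\end{proof}

\begin{lemma}[Depth map]\label{lem:map}
Given a weighted set $A$ of $m$ points and $r\ge8$, in $O((m+r^{d+\delta})\log r)$ time we can compute a partition tree with parameter $r$, and a number $a_v$ for each leaf $v$, such that for all $x,y\in\Delta_v$,
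\[
|\wdep_A(x)-a_v|=O\Big(\frac{w(A)\log r}{r}\Big)
\qquad\text{and}\qquad
\sep_A(x,y)=O\Big(\frac{w(A)\log r}{r}\Big).
\]
\end{lemma}

\begin{proof}
Let $W=w(A)$ and use guarantee (II). At the root, $a_v=0$ and $A_v$ is the compression of $A$ with parameter $r$. For a child $u$ of $v$, let $a_u$ be $a_v$ plus the weight of the points of $A_v$ whose bodies contain $\sigma_u$. Let $A_u^\times$ consist of the points of $A_v$ whose bodies cross $\sigma_u$. Let $A_u$ be the compression of $A_u^\times$ with parameter $\max\{2,r/s_u\}$.

Compression preserves total weight and $C_k/D_k\le1/\rho_k$, so by induction $w(A_u)\le W/s_u$. It follows that $\dist(A_u^\times,A_u)=O(W/r)$. For $x,y\in\sigma_u$ we have
\[
a_v+\wdep_{A_v}(x)=a_u+\wdep_{A_u^\times}(x)
\qquad\text{and}\qquad
\sep_{A_v}(x,y)=\sep_{A_u^\times}(x,y).
\]
Thus each of the $O(\log r)$ steps on the path to a leaf changes both quantities by $O(W/r)$. Every leaf has $w(A_v)\le W/r$, since $A_v=\emptyset$ when its cell is a single point. This proves both bounds.

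Finally, $|A_v|=O((r/s_v)^{d+\delta})$, and producing the children of $v$ takes $O(|A_v|\log r)$ time. Lemma~\ref{lem:cross} bounds the sum over all nodes.
\end{proof}

\section{Technique 2: Exact updates on an approximate map}\label{sec:exact}

Take a tree from Lemma~\ref{lem:map}, and let $g(x)=a_v$ for $x$ in the leaf region $\Delta_v$. We maintain a function $G$ that initially equals $g$. For a point $p$ and a real $\lambda$ of either sign, the operation $\Add(p,\lambda)$ increases $G$ by $\lambda$ on $B(p)$. We then call $B(p)$ an \emph{added} body.

\begin{lemma}\label{lem:add}
After $\Ot(r^{d+\delta})$ preprocessing, up to $6r$ operations $\Add$ can be performed in $\Ot(r^{d-1+\delta})$ worst-case time each. At all times the structure reports a point $\hat x$ that maximizes $G$ over a set $X$, together with $G(\hat x)$. The set $X$ has the following property:
\begin{quote}
$(\ast)$ for every $x\in\IR^d$, some $y\in X$ lies in the same leaf region as $x$ and in every added body that contains $x$.
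\end{quote}
If the tree has only one node, the preprocessing takes $O(1)$ time.
\end{lemma}

\subsection{Algorithm}

\paragraph{Carriers.}
The space $\IR^d$ is the only \emph{carrier} of rank $d$. For each carrier $S$ of rank $j\ge2$ and each added body $B$, the set $\partial_SB$ is a carrier of rank $j-1$. A carrier of rank $j$ has dimension at most $j$ and complexity at most $b_d$. It is indexed by a sequence of $d-j$ added bodies. Hence there are $O(r^{d-j})$ carriers of rank $j$, and for $j<d$ one operation creates $O(r^{d-j-1})$ of them.

Each carrier $S$ has a candidate set $X_S\subseteq S$ and maintains a maximizer of $G$ over $X_S$. We put $X=\bigcup_SX_S$.

\paragraph{Rank one.}
Here $X_S=S$. Split $S$ into $O(1)$ patches, each of which projects injectively into a coordinate axis. For each patch $V$, descend the tree to find the leaf regions that meet it. The projection of each set $V\cap\Delta_v$ is a union of $\Ot(1)$ intervals, where a point counts as an interval.

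Store these intervals in order at the leaves of a balanced search tree. Every node has an additive tag, and the value of $G$ on an interval is the sum of the tags on its path. Every node also stores the largest such sum within its subtree. The projection of $V\cap B$ is a union of $O(1)$ intervals. So an operation $\Add$ consists of $O(1)$ splits of intervals and $O(1)$ range additions.

\paragraph{Rank $j\ge2$.}
Build a tree whose nodes are the pairs $(v,K)$, where $K$ is a connected component of $S\cap\Delta_v$. The parent of $(v,K)$ is the pair $(v',K')$ in which $v'$ is the parent of $v$ and $K\subseteq K'$. A dummy root joins the components of $S$. For each leaf $(v,K)$, put one point of $K$ into $X_S$ and give the leaf the tag $a_v$. All other tags start at zero, and subtree maxima are stored as before.

To perform $\Add(p,\lambda)$, descend from the root. At a leaf, add $\lambda$ to the tag if its candidate lies in $B(p)$. At an internal node $(v,K)$, add $\lambda$ to the tag if $K\subseteq B(p)$, recurse into the children if $B(p)$ crosses $K$, and otherwise do nothing. Recompute the maxima on the way back.

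\paragraph{An operation.}
Apply the operation to every existing carrier. Build each new carrier for the function $g$, and replay on it all the operations so far. Finally, scan the carriers for the largest value.

\subsection{Analysis}

\begin{proof}[Proof of Lemma~\ref{lem:add}]
We first bound the time. By Fact~\ref{fact:basic}(iv), each set $S\cap\Delta_v$ has $\Ot(1)$ components, and computing them or testing one against a body takes $\Ot(1)$ time. By Lemma~\ref{lem:cross}, a carrier of rank $j$ is built top-down in $\Ot(r^{j+\delta})$ time.

An operation on a carrier of rank $1$ takes $O(\log r)$ time. For rank $j\ge2$, suppose that $B$ crosses a component $K$ of $S\cap\Delta_v$. As $K$ is connected, it contains a point of $\partial_SB$, and so $\partial_SB$ meets $\Delta_v$. This set has dimension at most $j-1$ and complexity at most $b_d$. By Lemma~\ref{lem:cross} there are $O(r^{j-1+\delta})$ such nodes $v$. Thus an operation costs $\Ot(r^{j-1+\delta})$ on any carrier of rank $j\geq1$, and a new carrier costs $\Ot(r^{j+\delta})$, including the replay. The total for one operation is
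\[
\sum_{j=1}^{d}O(r^{d-j})\,\Ot(r^{j-1+\delta})+\sum_{j=1}^{d-1}O(r^{d-j-1})\,\Ot(r^{j+\delta})=\Ot(r^{d-1+\delta}).
\]

We now prove $(\ast)$. Let $\Delta_v$ be the leaf region of $x$. Let $I$ be the intersection of the added bodies that contain $x$, with $I=\IR^d$ if there are none. The carrier $\IR^d$ meets $\Delta_v\cap I$ at $x$. Among the carriers that meet $\Delta_v\cap I$, take one of least rank, say $S$, and let $z\in S\cap\Delta_v\cap I$. If $S$ has rank $1$, then $y=z$ works.

Otherwise let $K$ be the component of $S\cap\Delta_v$ that contains $z$. We claim that $K\subseteq I$, so that the candidate of $(v,K)$ works. If not, then $K\cap I$ is a non-empty, proper and relatively closed subset of the connected set $K$, so it is not relatively open. Hence some $z'\in K\cap I$ lies in the closure of $K\setminus I$. There are finitely many added bodies, so $z'$ lies in the closure of $K\setminus B$ for one added body $B$ that contains $x$. As $z'\in I\subseteq B$, we get $z'\in\partial_SB$. Then $\partial_SB$ is a carrier of smaller rank that meets $\Delta_v\cap I$, which is a contradiction.
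\end{proof}

No general position assumption was made. In particular, the optimum may be attained at a single point where many boundaries meet.

\section{Dynamic MaxRS}\label{sec:dynamic}

In Sections~\ref{sec:snap} and~\ref{sec:additive}, $H$ is a weighted set of current size $n$. It starts empty and undergoes insertions and deletions. The parameter $r\ge8$ is an even integer.

\subsection{Maintaining a summary of the light points}\label{sec:snap}

Let $\tail_k(H)$ be the weight that remains when the $k$ heaviest points are removed from $H$. It is $0$ if $|H|\le k$. If $H'$ arises from $H$ by at most $\ell$ updates, then
\begin{equation}\label{eq:tail}
\tail_k(H')\ge\tail_{k+\ell}(H).
\end{equation}
This holds because $H'$ without its $k$ heaviest points contains all but at most $k+\ell$ points of $H$.

\begin{lemma}\label{lem:snap}
We can maintain $H$ with worst-case update time $O(\log n+r\log r)$ so that, at any moment, a \emph{snapshot} $(T,A)$ can be taken in $O(\log n+r)$ time. Here $T\subseteq H$ has at most $4r$ points, and $A$ is given by pointers to $O(\log r)$ read-only weighted sets of $O(r^{d+\delta})$ points each. With $\tau=\tail_{2r}(H)$,
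\[
w(A)=O(\tau)\qquad\text{and}\qquad\dist(A,H\setminus T)=O(\tau/r).
\]
\end{lemma}

\begin{proof}
\emph{Weight classes.}
We keep a set of positive \emph{markers}, any two of which differ by a factor of more than $2$. A new point $p$ joins the \emph{class} of a marker $a$ with $a/2\le w_p\le2a$. If there is no such marker, we create $a=w_p$. A marker is discarded when its class becomes empty. The markers are stored in a balanced search tree that also counts the points in each subtree. Write $H_{\le\theta}$ and $H_{>\theta}$ for the points whose markers are at most $\theta$ and greater than $\theta$.

Let $\theta_k(H)$ be the largest marker $a$ such that more than $2k$ points have marker at least $a$. Put $\theta_k(H)=0$ if $|H|\le2k$. This value can be found in $O(\log n)$ time, and it satisfies
\begin{equation}\label{eq:theta}
|H_{>\theta_k}|\le2k,\qquad k\theta_k\le2\,\tail_k(H),\qquad w(H_{\le\theta_k})\le5\,\tail_k(H).
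\end{equation}
The first inequality holds by definition. The second holds because more than $2k$ points weigh at least $\theta_k/2$, unless $\theta_k=0$. The third follows from the second and $w(H_{\le\theta_k})\le\tail_k(H)+k\cdot2\theta_k$.

\medskip\noindent\emph{Class summaries.}
Each class runs a sequence of jobs. A job starts right after an update to the class. If the class then has $m$ points, the job compresses these points with parameter $r$ (Lemma~\ref{lem:compress}). The work is spread over this update and the next $\lfloor m/r\rfloor$ updates to the class, which costs $O(r\log r)$ per update. The result is then published as the \emph{summary} of the class, and a new job starts with the following update. Updates that arrive during a job are logged. The next job begins by applying them to its list of points, so every job works on a frozen list. The first job of a class has $m=1$ and finishes at once.

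Consider a summary computed from $m$ points of a class with marker $a$. The next job starts with at most $m+m/r+1$ points. So while the summary is the published one, it is out of date by at most
\[
\frac mr+\frac{m+m/r+1}{r}\le\frac{4m}{r}\le\frac m2
\]
updates. The current class $J$ therefore has $w(J)\ge am/4$, and each missed update has weight at most $2a$. It follows that the summary has weight $O(w(J))$ and is at distance $O(w(J)/r)$ from $J$.

\medskip\noindent\emph{The merged summary.}
Let $M=r^{d+2}$ and $R=Mr$, and divide the updates of $H$ into \emph{periods} of length $M$. Let $H^-$ be the set at the start of a period, and put $n^-=|H^-|$, $\theta=\theta_R(H^-)$ and $\tau^-=\tail_R(H^-)$. If $\theta>0$, we record pointers to the summaries of the $O(\log n^-)$ classes with markers in $(\theta/n^-,\theta]$. During the period we compress their union with parameter $r$ into a set $A_0$. If $\theta=0$, then $A_0=\emptyset$. The work is $O(r^{d+\delta}\log r\log n^-)$, which is $O(\log n^-)=O(\log n+\log r)$ per update.

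The classes with markers at most $\theta/n^-$ weigh at most $2\theta\le4\tau^-/R$ in total. The recorded classes weigh at most $5\tau^-$ by~\eqref{eq:theta}. Hence $w(A_0)=O(\tau^-)$ and $\dist(A_0,H^-_{\le\theta})=O(\tau^-/r)$.

The pair $(\theta,A_0)$ is used during the next period, when $H$ differs from $H^-$ by at most $2M$ updates. Since $R\ge2M+2r$, inequality~\eqref{eq:tail} gives $\tau^-\le\tau$. The updated points with marker at most $\theta$ weigh at most $4M\theta\le8\tau^-/r$ in total. Therefore
\begin{equation}\label{eq:merged}
w(A_0)=O(\tau),\qquad\dist(A_0,H_{\le\theta})=O(\tau/r),\qquad|H_{>\theta}|\le2R+2M\le3R.
\end{equation}
In the first period we use $\theta=0$ and $A_0=\emptyset$, for which~\eqref{eq:merged} also holds.

\medskip\noindent\emph{Taking a snapshot.}
Let $\theta'=\max\{\theta,\theta_{2r}(H)\}$ and $T=H_{>\theta'}$, so $|T|\le4r$. Let $A$ consist of $A_0$ and the summaries of the classes whose markers lie in $(\max\{\theta,\theta'/R\},\theta']$. There are $O(\log R)=O(\log r)$ such classes.

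If $\theta'=\theta$, then~\eqref{eq:merged} finishes the proof. Otherwise $\theta'=\theta_{2r}(H)$. By~\eqref{eq:theta}, $\theta'\le\tau/r$ and the classes with markers in $(\theta,\theta']$ weigh at most $5\tau$. Those that we included contribute weight $O(\tau)$ and error $O(\tau/r)$. Those that we omitted contain at most $3R$ points, each of weight at most $2\theta'/R$. They contribute error at most $6\tau/r$.
\end{proof}

\subsection{An algorithm with additive error}\label{sec:additive}

\paragraph{Algorithm.}
Maintain $H$ by Lemma~\ref{lem:snap}, and divide the updates into \emph{epochs} of length $r$. At the start of each epoch take a snapshot $(T,A)$. Then prepare a new structure in the background as follows.
\begin{enumerate}
\item During the first $r/2$ updates, build the depth map of $A$ (Lemma~\ref{lem:map}), preprocess it (Lemma~\ref{lem:add}), and perform $\Add(p,w_p)$ for every $p\in T$.
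\item During the last $r/2$ updates, replay all the updates of this epoch, two at a time. An insertion of $p$ becomes $\Add(p,w_p)$ and a deletion becomes $\Add(p,-w_p)$.
\end{enumerate}
The structure is now up to date, and it is \emph{active} during the next epoch. It receives each update immediately and supplies the point $\hat x$ and the estimate $\est=G(\hat x)$. It is discarded at the end of that epoch, after at most $4r+2r$ operations. In the first epoch, the active structure is the one for the empty snapshot, which is built in $O(1)$ time.

\begin{lemma}\label{lem:additive}
The algorithm has worst-case update time $O(\log n)+\Ot(r^{d-1+\delta})$. After every update,
\[
\OPT(H)-2e\le\est\le\wdep_H(\hat x)+e,\qquad\text{where } e=O\Big(\frac{w(H)\log r}{r}\Big).
\]
\end{lemma}

\begin{proof}
Since $|A|=\Ot(r^{d+\delta})$, Step~1 takes $\Ot(r^{d+\delta})$ time, which is spread over $r/2$ updates. Apart from that, each update causes at most three operations $\Add$. Lemma~\ref{lem:snap} adds $O(\log n+r\log r)$, and $d\ge2$. This gives the time bound.

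Let $(T,A)$ be the snapshot of the active structure. Let $H_0$ be the set at the time of this snapshot, and put $L=H_0\setminus T$. At most $2r$ updates have occurred since then, so $\tail_{2r}(H_0)\le w(H)$ by~\eqref{eq:tail}. By Lemmas~\ref{lem:snap} and~\ref{lem:map}, there is an $e=O(w(H)\log r/r)$ such that
\begin{equation}\label{eq:light}
|g(x)-\wdep_L(x)|\le e\qquad\text{and}\qquad\sep_L(x,y)\le e
\end{equation}
whenever $x$ and $y$ lie in the same leaf region. The points of $T$ and all later updates were added exactly, so $G-g=\wdep_H-\wdep_L$. Hence $|G-\wdep_H|\le e$ everywhere, which gives the upper bound on $\est$.

Let $x^*$ be a deepest point for $H$, and let $y\in X$ be the point that $(\ast)$ provides for $x^*$. Suppose that the body of some $p\in H$ contains $x^*$ but not $y$. Then this body was not added. So $p$ is not in $T$ and was not inserted after the snapshot, which means that $p\in L$. By~\eqref{eq:light} these points weigh at most $e$. Therefore
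\[
\est\ge G(y)\ge\wdep_H(y)-e\ge\OPT(H)-2e.\qedhere
\]
\end{proof}

\subsection{The final algorithm}\label{sec:final}

\paragraph{Algorithm.}
We run Lemma~\ref{lem:additive} on local subsets of $P$. A fixed grid would need the floor function, so we create the grid lines on demand. On each coordinate axis we keep a search tree of \emph{ticks}, any two of which are more than $1$ apart. Some points $a$, all of whose coordinates are ticks, own an \emph{instance} $H_a\subseteq P$. The instances are stored in lexicographic order of their owners.

To insert $p$, find for each $i$ a tick within distance $1$ of $p_i$, and create the tick $p_i$ if there is none. These ticks form a point $a(p)$. Create an empty instance for $a(p)$ if it does not own one. Then insert $p$ into every existing instance $H_a$ with $\|p-a\|_\infty\le3$. There are at most $6^d$ of them, and they are found in $O(\log n)$ time.

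To delete $p$, remove it from the instances into which it was inserted. Discard an instance when it becomes empty, and discard a tick when no instance uses it. The instances are also kept in a priority queue ordered by their estimates. We report the point $\hat x$ of the instance with the largest estimate.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Each instance lies in a cube of side $6$. Since $Q$ has non-empty interior, $O(1)$ translates of $Q$ cover this cube. So $w(H_a)=O(\OPT(H_a))=O(\OPT)$, and Lemma~\ref{lem:additive} holds for all instances with a common $e=O(\OPT\cdot\log r/r)$.

Let $x^*+Q$ be an optimal placement. Among the points it covers, let $p$ be the one inserted first, and put $a=a(p)$. The instance $H_a$ has existed, and has contained $p$, ever since $p$ was inserted. Any other covered point $q$ was inserted later and satisfies
\[
\|q-a\|_\infty\le\|q-x^*\|_\infty+\|x^*-p\|_\infty+\|p-a\|_\infty\le3 .
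\]
So $q\in H_a$, and $\OPT(H_a)=\OPT$. The largest estimate is therefore at least $\OPT-2e$, and the reported placement covers weight at least $\OPT-3e$.

Choose an even $r=\Theta(\eps^{-1}\log(2/\eps))$ with $r\ge8$ and $3e\le\eps\cdot\OPT$. Run the whole construction with $\delta/2$ in place of $\delta$, to absorb the powers of $\log r$. An update touches $O(1)$ instances and so takes $O(\log n+\eps^{-(d-1)-\delta})$ time.

A published summary is kept only while it is current or some job points to it. Discarded structures go to a free list, from which their records are reclaimed lazily. A non-empty instance thus uses $O_\eps(|H_a|)$ space, and $\sum_a|H_a|=O(n)$.
\end{proof}

\paragraph{Unit weights.}
Suppose that all weights are $1$, and that we may round coordinates to integers and hash them in $O(1)$ expected time. Then the expected update time is $O(\eps^{-(d-1)-\delta})$, independently of $n$. To see this, take $a(p)$ to be $p$ rounded down, and store the instances in a hash table. Each instance has only one weight class, so Lemma~\ref{lem:snap} costs $O(r\log r)$ per update.

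Replace the priority queue by a linked list of buckets, one for each power of $1+\eps$. For large enough $r$, the estimate of $H_a$ is within a factor $2$ of $\OPT(H_a)$. So an update changes an estimate by a constant factor, and an instance is created or discarded with estimate $\Theta(1)$. The affected instances and the pointer to the highest non-empty bucket therefore move by $O(1/\eps)$ positions. Reporting from the highest bucket loses another factor $1+\eps$, which we remove by rescaling $\eps$.

\section{Lower bounds for dynamic MaxRS}\label{sec:lower}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
(a) We follow Ben-Or's argument for element distinctness~\cite{Ben83}. Given $z\in\IR^n$, insert the points $(z_i,0,\dots,0)$. Count in $O(n)$ time the points covered by the reported ball, and accept if there is at most one. Every permutation of $(3,6,\dots,3n)$ is accepted. If two coordinates of $z$ are equal, then $\OPT\ge2$, so the reported ball covers more than one point and $z$ is rejected. A path between two different permutations passes through a vector with two equal coordinates. Hence the accepted set has at least $n!$ connected components.

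Suppose that the computation takes at most $h$ steps, and introduce a variable for the result of each step. Every step, including the extraction of a root, is described by one of $O(1)$ systems of $O(1)$ sign conditions of bounded degree. The accepted set is therefore a union of projections of $2^{O(h)}$ sets, each defined by $O(h)$ such conditions in $n+O(h)$ variables. By the Milnor--Thom bound it has $2^{O(n+h)}$ components, as in~\cite{Ben83}. Thus $h=\Omega(n\log n)$.

(b) Put $\eps=1/(n+1)$ and insert the $n$ points. The final ball covers more than $\OPT-1$ points, so it is optimal. The total time is $n^{d-\gamma+o(1)}$. Petru\v{c}e\c{n}a~\cite{Pet26} transforms $s$ distinct integer points, in linear time, into $2s$ points for which $\OPT-s$ is the largest number of the given points on one hyperplane. This gives the last claim.
\end{proof}

\section{Future work}

The following questions remain open.
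\begin{itemize}[itemsep=1ex]
\item We have not removed the factor $\eps^{-\delta}$, which comes from losing a constant factor at every level of the partition tree. Can the update time be $O(\log n+\eps^{-(d-1)})$? Our hidden constants are also very large, because of quantifier elimination.
\item Theorem~\ref{thm:lower}(b) concerns balls. For axis-aligned boxes, Theorem~\ref{thm:main} applies, but its exponent is unlikely to be the best possible. What is the right exponent there?
\item Our methods do not cover the colored problem of~\cite{GRS25}, where each color counts once. With two colors, any factor above $\frac12$ already decides whether some red point is within distance $2$ of some blue point. Can a $(1-\eps)$-approximation for colored disks in the plane be maintained in polylogarithmic time?
\end{itemize}

\end{document}
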